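\documentclass[10pt]{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
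\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Curves of every genus, period and index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over an infinite finitely generated field, Lichtenbaum's divisibility conditions are the only constraints on the genus, period and index of a curve of positive genus. This proves a conjecture of Clark and settles the realization problem studied by Sharif.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $C$ be a smooth, projective, geometrically integral curve of genus $g\geq1$ over a field $k$. Its index $I$ is the least positive degree of a line bundle on $C$. Its period $P$ is the least positive degree of a $k$-point of the Picard scheme. By a theorem of Lichtenbaum \cite[Theorem 8]{Lic}, the triple $(g,P,I)$ is \emph{admissible}, which means that
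$$P\mid I\mid 2g-2,\qquad I\mid 2P^2,\qquad I\mid P^2\ \text{ if $P$ or $(2g-2)/I$ is even.}$$
We prove the converse over every infinite finitely generated field.

The question goes back to Lang and Tate \cite{LT}, who asked for genus one curves of every index over $\Q$. Such curves were found by Clark \cite{Cl06}, and over all infinite finitely generated fields by Clark and Lacy \cite{CL}. Sharif \cite{Sh12} realized every admissible $(1,P,I)$ over a global field whose characteristic does not divide $P$. Less was known in higher genus. Clark conjectured that every divisor $I$ of $2g-2$ is the index of a genus $g$ curve over any infinite finitely generated field \cite[Conjecture 2]{Cl07}. He proved this over number fields when $I\mid g-1$, and he obtained $I=2g-2$ after a finite extension of the field. Sharif \cite[Theorem 1.2]{Sh15} realized the admissible triples with $4\nmid I$, over a number field depending on the triple. Local fields impose stronger conditions, see \cite{Lic,Sh07}.

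In section \ref{sec:local}, we study double covers of a genus one curve which degenerate at one place, and we show that line bundles on them have norms divisible by $2$, up to the kernel of reduction. In section \ref{sec:one}, we construct genus one curves whose Brauer obstruction is controlled at that place. In section \ref{sec:main} we combine the two and prove our main result:

\begin{theorem*}
Let $K$ be an infinite finitely generated field, of any characteristic, and let $g\geq1$. There is a curve over $K$ of genus $g$, period $P$ and index $I$ if and only if $(g,P,I)$ is admissible. In particular, Clark's conjecture holds.
\end{theorem*}

If $K$ has characteristic zero, the curve can be chosen over $\Q$. Section \ref{sec:ex} contains examples, and section \ref{sec:further} raises two questions.

\section{Preliminaries}

Curves are smooth, projective and geometrically integral. We write Picard groups additively.

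\subsection{The Brauer obstruction}
Let $C$ be a curve over a field $k$, with Picard scheme $\bPic_C$. We call the elements of $\bPic_C(k)$ \emph{classes} on $C$. The Leray spectral sequence gives an exact sequence
$$0\to\Pic(C)\to\bPic_C(k)\xrightarrow{\ \theta\ }\Br(k)\to\Br(C).$$
So a class $x$ is a line bundle if and only if $\theta(x)=0$. We write $\per(C)$ and $\ind(C)$ for the period and index.

\begin{lemma}\label{basic} Let $C$ be a curve of genus $g$.
\begin{enumerate}
\item If $f\colon C\to X$ is a finite morphism of curves of degree $d$, then $\theta\circ f^*=\theta$ and $\theta\circ\Nm=d\theta$. Moreover $\per(X)\mid\per(C)\mid d\per(X)$, and likewise for the index.
\item For a class $x$ on $C$, the element $\theta(x)$ is killed by $\ind(C)$ and by $\deg x+1-g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent a class by a line bundle over $k^s$, and choose isomorphisms with its Galois conjugates. Then $\theta$ is given by the $2$-cocycle of scalars which obstructs descent. Pullback preserves scalars and multiplies degrees by $d$. The norm raises scalars to the $d$-th power and preserves degrees. This gives (1).

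The residue field of each closed point of $C$ splits $\theta(x)$, so $\ind(C)$ kills it. For the last claim we may therefore add to $x$ a line bundle of large degree. Then $\pm\theta(x)$ is the class of the Severi--Brauer variety of effective divisors in $x$, which has dimension $\deg x-g$.
\end{proof}

If $X$ is a torsor under an elliptic curve $B$, we identify $\bPic^0_X$ with $B$, and $\bPic^j_X$ with the multiple $jX$ in $\rH^1(k,B)$. Thus $\per(X)$ is the order of $X$ in this group.

\subsection{Curves over local fields}
The next lemma is a form of Lichtenbaum's argument in \cite[Theorem 7]{Lic}.

\begin{lemma}\label{parity}
Let $C$ be a curve of genus $g$ over a nonarchimedean local field $F$. Let $2^b$ be the largest power of $2$ dividing $\ind(C)$. If a class $y$ on $C$ has degree not divisible by $2^b$, then $2^b$ divides the order of $\theta(y)$, and $2^b\nmid g-1$.
\end{lemma}
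\begin{proof}
An element $\beta\in\Br(F)$ of order $\ind(C)$ vanishes in $\Br(C)$. This is Roquette's theorem \cite[Theorem 3]{Lic}, and the following proof works in every characteristic. Take a component of the special fiber of a regular proper model, with multiplicity $e$ and constant field of degree $d$. Then $\ind(C)\mid ed$, so $\beta$ is unramified along this component. By purity $\beta$ extends to the model, whose Brauer group is zero \cite[Th\'eor\`eme 3.1]{Gro}.

Write $\beta=\theta(x)$. By Lemma \ref{basic}(2), every class whose obstruction has order divisible by $2^b$ has degree congruent to $g-1$ modulo $2^b$. If the order of $\theta(y)$ were not divisible by $2^b$, this would apply to both $x$ and $x+y$, and we would get $2^b\mid\deg y$. So it applies to $y$, and both claims follow.
\end{proof}

\subsection{Global duality}
Cohomology of finite group schemes is flat cohomology. For an elliptic curve $B$ over a local field $F$, let $\langle\ ,\ \rangle\colon B(F)\times\rH^1(F,B)\to\Q/\Z$ be the Tate pairing.

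\begin{proposition}\label{PT}
Let $B$ be an elliptic curve over a global field $k$, let $v$ be a finite place, and let $Y\in\rH^1(k_v,B)[n]$. Suppose that $\langle x,Y\rangle=0$ whenever the Kummer class of $x\in B(k_v)$ comes from the Selmer group $\Sel_n(B/k)$. Then some element of $\rH^1(k,B)[n]$ localizes to $Y$ at $v$ and to zero at all other places.
\end{proposition}
\begin{proof}
The restricted product of the groups $\rH^1(k_w,B[n])$ is self-dual. By Poitou--Tate duality, which holds for all $n$ \cite[Theorem 5.1]{Ces}, the image of $\rH^1(k,B[n])$ is closed and is its own annihilator. By local duality \cite[I.3.4, I.3.7, III.7.8]{Mil}, the product of the local Kummer images is compact and is its own annihilator. So the sum of these two subgroups is the annihilator of the image of $\Sel_n(B/k)$. By hypothesis, it contains a lift of $Y$ extended by zero.
\end{proof}

\subsection{Double covers}\label{covers}
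Let $X$ be a curve of genus $g_X\leq1$ over a field $k$, and let $L$ be a line bundle of positive degree. A pair $(a,b)\in\rH^0(L)\oplus\rH^0(2L)$ defines a double cover $f\colon C\to X$, given in the total space of $L$ by
$$y^2+ay+b=0.$$
If $C$ is smooth, it is a curve of genus $2g_X-1+\deg L$.

\begin{lemma}\label{smooth}
Suppose that $u\in\rH^0(L)$ and $h\in\rH^0(2L)$ have geometrically reduced and disjoint divisors. Then $y^2-uy=\lambda h$ is smooth for all but finitely many scalars $\lambda$. In particular the general pair $(a,b)$ gives a smooth cover.
\end{lemma}
\begin{proof}
In characteristic different from $2$, the discriminant $u^2+4\lambda h$ has simple zeros for almost all $\lambda$, because $h$ does. In characteristic $2$, take $\lambda\neq0$. A singular point lies over a zero of $u$, and there $h(du)^2=\lambda(dh)^2$ in a local trivialization. The left side is nonzero, so each zero of $u$ excludes at most one $\lambda$.
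\end{proof}

We also need covers which carry an extra class. Let $k'/k$ be a separable quadratic extension, with conjugation denoted by a bar. A \emph{norm datum} $(\nu,\iota)$ consists of a degree zero line bundle $\nu$ on $X_{k'}$ and an isomorphism $\iota\colon\Nm_{k'/k}(\nu)\to\cO_X$. The associated \emph{norm covers} are
$$(y-u)(y-\bar u)=\iota(s\bar s),\qquad u\in\rH^0(X_{k'},L),\quad s\in\rH^0(X_{k'},L+\nu).$$
They are defined over $k$, and their parameters $(u,s)$ form a $k$-vector space.

\begin{lemma}\label{norm}
Let $(\nu,\iota)$ be a norm datum.
\begin{enumerate}
\item If $\deg L\geq2$ or $2\nu\neq0$, the general norm cover is smooth.
\item If $\nu=\bar\cN-\cN$ with $\cN\in\bPic_X(k')$, then every smooth norm cover $C$ has a class $\cM\in\bPic_C(k)$ with $\Nm\cM=L+\cN+\bar\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over an algebraic closure, $u,\bar u,s,\bar s$ become independent sections of $L,L,L+\nu,L-\nu$. Take $\bar u=0$. The hypothesis lets us choose the other three with reduced and pairwise disjoint divisors, so (1) follows from Lemma \ref{smooth}.

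For (2) we use the spectral correspondence of \cite{BNR}. Over $k^s$, put $\mathcal E=\cN\otimes(\cO\oplus\nu)$, and identify $\bar\nu$ with $-\nu$ by $\iota$. The matrix
$\left(\begin{smallmatrix}u&\bar s\\ s&\bar u\end{smallmatrix}\right)$
defines a map $\mathcal E\to\mathcal E\otimes L$ whose characteristic polynomial is the equation of $C$. Hence $\mathcal E=f_*\cM$ for a torsion-free sheaf $\cM$ of rank one, that is, a line bundle on $C_{k^s}$. The bundle $\mathcal E$ with this map is isomorphic to each of its Galois conjugates; for automorphisms acting nontrivially on $k'$, one exchanges the two summands. So $\cM\in\bPic_C(k)$. Finally $\Nm\cM-L=\det\mathcal E=\cN+\bar\cN$.
\end{proof}

\section{Degenerate covers}\label{sec:local}

In this section $F$ is a nonarchimedean local field, with valuation ring $O$, uniformizer $\varpi$ and residue field $\F=\F_q$. For an elliptic curve $B$ over $O$, we write $B_0$ for its special fiber, and $U$ for the kernel of the reduction map $B(F)\to B_0(\F)$.

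\subsection{Torsors with a multiple fiber}\label{standard}
Let $H\subset B(F)$ be a subgroup containing $U$, with $B(F)/H$ cyclic of order $n$. The Lang isogeny $\Fr-1$ of $B_0$ factors through the quotient of $B_0$ by $H/U$. The resulting \'etale cover of $B_0$ lifts uniquely to an \'etale isogeny $\gamma\colon A\to B$ over $O$. Its kernel is generated by a point $T\in A(O)$ of order $n$, and $\gamma(A(F))=H$. Every \'etale isogeny with constant cyclic kernel arises in this way, and inclusions of subgroups correspond to factorizations of isogenies.

View $T$ as a rigidified line bundle on $A$, so that $nT$ is trivialized. Let $p\colon\cX\to A$ be the cyclic cover
$$t^n=\varpi,\qquad t\in\rH^0(\cX,p^*T).$$
The divisor $X_0$ of $t$ is isomorphic to $A_0$, and the special fiber is $nX_0$. With $1$ in place of $\varpi$, the same equation defines the dual isogeny $\hat\gamma\colon B\to A$, with kernel $\mu_n$. So the generic fiber $X$ of $\cX$ is the twist of $B$ by the $\mu_n$-torsor $\Spec F[t]/(t^n-\varpi)$, and $p^*$ induces $\gamma$ on $\bPic^0$. As $X$ and $X_0$ are smooth, $\cX$ is regular.

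\begin{definition}
We call $X$ a standard torsor of order $n$, attached to $H$.
\end{definition}

For $n=1$ this is just $B$ with its smooth model.

\begin{lemma}\label{std}
Let $X$ be a standard torsor of order $n$, attached to $H$.
\begin{enumerate}
\item The kernel of $\theta$ on $B(F)=\bPic^0_X(F)$ is $H$, and $\langle H,X\rangle=0$.
\item We have $\per(X)=\ind(X)=n$.
\item Extending to $\cX$ and restricting to $X_0$ defines a surjection $\rho\colon\Pic(X)\to\Pic(X_0)/\langle T\rangle$ with kernel $U$. It divides degrees by $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $F_n/F$ be unramified of degree $n$. Write $x\in B(F)$ as $\gamma(z)$ with $z\in A(F_n)$, and let $\Fr(z)=z+jT$. Then $x\in H$ if and only if $n\mid j$. The line bundle $p^*z$ represents $x$ over $F_n$. Multiplication by $t^j$ identifies it with its Frobenius conjugate, and the $n$-fold composite is $\varpi^j$ times a unit. So $\theta(x)$ has invariant $\pm j/n$. The map $p$ trivializes the torsor $\hat\gamma_*X$, so $X$ is orthogonal to $\gamma(A(F))=H$.

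(2) Since $\deg p=n$, we have $\ind(X)\mid n$. Let $D$ be a class of degree $m$. Translation by $x\in B(F)$ changes $D$ by $\pm mx$ and preserves $\theta(D)$. So $m\theta(x)=0$ for all $x$, and $n\mid m$ by (1).

(3) The extension is unique up to multiples of $\cO(X_0)=p^*T$. The composite $\rho\circ p^*$ is reduction, so $\rho$ is onto. By (1), the line bundles of degree zero are the $p^*z$ with $z\in A(F)$. Such a bundle is killed by $\rho$ exactly when $z$ reduces into $\langle T\rangle$, that is, when $\gamma(z)\in U$.
\end{proof}

\subsection{Eisenstein covers}
For the rest of this section, $X$ is a standard torsor of order $n$, or else $X=\mathbb P^1$. In the second case we put $\cX=\mathbb P^1_O$, $n=1$, $T=0$ and $U=0$. Let $L$ be a line bundle of positive degree on $X$, and fix an extension $\cL$ to $\cX$.

\begin{definition}
The double cover given by $(a,b)$ is Eisenstein if $a\in\rH^0(\cX,\cL(-X_0))$, $b\in\rH^0(\cX,\cL^{\otimes2}(-X_0))$, and the restriction of $b$ to $X_0$, as a section of this last bundle, has as divisor a single closed point $\Delta$ with multiplicity one.
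\end{definition}

This condition is open in the topology of $F$. For $X=\mathbb P^1$, covers of this kind appear in the work of Poonen and Stoll on deficient places \cite{PS}.

\begin{proposition}\label{eis}
If $f\colon C\to X$ is smooth and Eisenstein, then
$$\Nm(\Pic(C))\subset2\Pic(X)+U,\qquad\ind(C)=2n.$$
\end{proposition}
\begin{proof}
Let $c$ be a closed point of $C$, and let $O_c$ be the valuation ring of its residue field. We get a morphism $\Spec O_c\to\cX$, sending the closed point to some $x\in X_0$. Let $e\geq1$ be the valuation in $O_c$ of a local equation of $X_0$. Then $\rho(f_*c)$ is a multiple of $e[x]$.

If $x=\Delta$, then $[x]=2\rho(L)$ modulo $T$. Otherwise, trivialize $\cL$ near $x$. At $c$, the coefficient $b$ has valuation $e$, and $a$ has valuation at least $e$. The equation $y^2+ay+b=0$ forces $y$ to have valuation $e/2$, so $e$ is even. In both cases $\rho(f_*c)$ is divisible by $2$, and Lemma \ref{std}(3) gives the inclusion. It follows that $2n\mid\ind(C)$, while $\ind(C)\mid2n$ by Lemma \ref{basic}.
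\end{proof}

Let $F'/F$ be the unramified quadratic extension, with valuation ring $O'$, and let $(\nu,\iota)$ be a norm datum for $F'/F$. If $\tilde\nu$ is an extension of $\nu$ to $\cX_{O'}$, then $\iota$ extends to an isomorphism $\Nm_{O'/O}(\tilde\nu)\cong\cO(-jX_0)$ for some $j$. Changing $\tilde\nu$ changes $j$ by an arbitrary even integer. We call the datum \emph{odd} if $j$ is odd. Multiplying $\iota$ by $\varpi$ changes $j$ by $n$.

\begin{proposition}\label{exist}
Suppose that $q$ is sufficiently large in terms of $\deg L$.
\begin{enumerate}
\item There is a smooth Eisenstein cover.
\item Let $(\nu,\iota)$ be an odd norm datum. If $\deg L\geq2n$, or if $n=1$ and $2\nu$ has nonzero reduction, then there is a smooth Eisenstein norm cover.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $d\in\{1,2\}$, and let $\mathcal K$ be a line bundle of degree $m$ on $(X_0)_{\F_{q^d}}$, where $2\leq m\leq2\deg L$. We claim that some point of $X_0$ of degree $md$ over $\F_q$ has conjugates over $\F_{q^d}$ summing to $\mathcal K$. This is clear for $\mathbb P^1$. In genus one, the trace map from $X_0(\F_{q^{md}})$ to the line bundles of degree $m$ is onto by Lang's theorem, and its fibers have about $q^{d(m-1)}$ elements. There are $O(q^{dm/2})$ points of smaller degree, which proves the claim for $m\geq3$. If $m=2$, a point $x$ of smaller degree in our fiber satisfies $2x=\mathcal K$, so there are at most four of them.

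A line bundle on $\cX$ or $\cX_{O'}$ which has positive degree on $X_0$ has no $\rH^1$, by d\'evissage along the multiples of $X_0$. So its sections over $X_0$ lift. For (1), take $a=0$ and apply the claim with $d=1$ to $\cL^{\otimes2}(-X_0)$.

For (2), choose $\tilde\nu$ with $j=1$ and take $u=0$. Choose a section $s$ of $\cL\otimes\tilde\nu$ whose restriction to $(X_0)_{\F_{q^2}}$ vanishes simply at a single closed point, distinct from its conjugate. If $\deg L\geq2n$, this is possible by the claim with $d=2$. In the remaining case $\deg L=1$, and the point and its conjugate are the reductions of $L+\nu$ and $L-\nu$, which differ. Then $b=-\iota(s\bar s)$ satisfies the Eisenstein condition.

In both cases a small perturbation makes the cover smooth, by Lemmas \ref{smooth} and \ref{norm}(1).
\end{proof}

\section{Genus one curves}\label{sec:one}

From now on we fix a global field $k$, a finite separable extension $k_1/k$, and an admissible triple $(g,P,I)$ with $g\geq1$.

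Choose an elliptic curve $E/k$ with a rational point $Q$ of order $2$. In characteristic $\ell>0$, we take $E$ to be ordinary and defined over $\F_\ell$. For instance, take Frobenius trace $2$ if $\ell$ is odd, and trace $1$ if $\ell=2$; such curves exist by \cite[Theorem 4.1]{Wat}. Let
$$\psi\colon E\to E'=E/\langle Q\rangle,\qquad\phi\colon E'\to E$$
be the quotient map and its dual. All torsion points of $E$ and $E'$ are defined over $k^s$.

\subsection{Auxiliary places}

\begin{lemma}\label{aux}
There are infinitely many finite places $v$ of $k$, with residue field $\F_v$, such that the following hold for both $B=E$ and $B=E'$.
\begin{enumerate}
\item The curve $B$ has good reduction and $\psi$ is \'etale at $v$. If $k$ is a number field, then $v\nmid2P$. The field $\F_v$ is as large as we wish in terms of $g$.
\item The place $v$ splits completely in $k_1$, and in the field generated by $B[2P](k^s)$ and the $2P$-th roots of unity.
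\item For an embedding $k_1\subset k_v$, we have $B(k_1)\subset2P\,B(k_v)+U$.
\item If $n\mid P$ and the Kummer class of $x\in B(k_v)$ comes from $\Sel_n(B/k)$, then $x\in nB(k_v)+U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The groups $B(k_1)$ are finitely generated and the Selmer groups are finite. So there is a finite Galois extension $M/k$, containing the fields in (2), with the following property. Over a finite purely inseparable extension of $M$, the points of $B(k_1)$ become divisible by $2P$, and the $B[n]$-torsors in the Selmer groups acquire points. Take $v$ completely split in $M$ and outside a finite set. A purely inseparable extension of $k_v$ has residue field $\F_v$, so (3) and (4) follow by reduction.
\end{proof}

We call these places \emph{auxiliary}, and we fix an embedding $k_1\subset k_v$ for each of them. For a class $x$ defined over $k_1$ or $k_v$, we write $\theta_v(x)$ for its obstruction in $\Br(k_v)$.

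By (1) and (2), all geometric $2P$-torsion points of $B_0$ are rational, and $B_0$ has points of order $2P$. This has two consequences. First, for $n\mid P$, each primary part of $B(k_v)/(nB(k_v)+U)$ is a nonzero free module over the corresponding factor of $\Z/n$. So standard torsors of order $n$ exist. If $n$ is even, then $H$ can be chosen inside any given subgroup of index $2$ containing $U$. Second, $B_0[2](\F_v)\subset P\,B_0(\F_v)$. Together with (3), this gives
\begin{equation}\label{half}
x\in B(k_v),\quad 2x\in B(k_1)+U\quad\Longrightarrow\quad x\in P\,B(k_v)+U.
\end{equation}

\subsection{Torsors with prescribed obstruction}
The next proposition is a version of Sharif's theorem \cite{Sh12} for our curves $E$ and $E'$. It adds control at one place, and it allows the characteristic to divide $n$. The first step of the proof, which uses a torsor that is nontrivial at a single place, follows \cite{Cl06,CL}.

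\begin{proposition}\label{one}
Let $B\in\{E,E'\}$ and $r\mid n\mid P$. Let $v$ be auxiliary, and let $Y$ be a standard torsor of order $n$ under $B_{k_v}$, attached to a subgroup $H$. Then there are a $B$-torsor $X$ over $k$ and a class $D$ of degree $n$ on $X$ such that:
\begin{enumerate}
\item $X_{k_v}\cong Y$, and $\theta_v(D)$ has order $r$;
\item both $X$ and $X_{k_1}$ have period $n$ and index $nr$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $nB(k_v)+U\subset H$. So Lemmas \ref{std} and \ref{aux}(4) allow us to apply Proposition \ref{PT}. We get $X_1\in\rH^1(k,B)[n]$ which localizes to $Y$ at $v$ and is trivial elsewhere. On any multiple of $X_1$, the obstruction of a class vanishes at all places other than $v$, hence is zero by reciprocity. Thus $X_1$ has a line bundle $D_1$ of degree $n$, and $\ind(rX_1)$ divides $n/r$.

Choose a generator $x_0$ of $B_0(\F_v)$ modulo the reduction of $H$. Write $x_0=rz$ with $z\in B_0(\bar\F_v)$. Reduction identifies the \'etale subgroup $\Lambda=B[r](k^s)$ with $B_0[r](\bar\F_v)$, so we may view $\tau=\Fr(z)-z$ as an element of $\Lambda$. There is a class $\xi\in\rH^1(k,\Lambda)$ whose localization at $v$ is the unramified homomorphism sending Frobenius to $\tau$. Indeed, let $M_0$ be generated over $k$ by $\Lambda$ and the $r$-th roots of unity. By Kummer and Artin--Schreier--Witt theory and weak approximation, there is a class in $\rH^1(M_0,\Lambda)$ which has this localization at one place above $v$ and is trivial at the other places above $v$. Since $v$ splits completely in $M_0$, we can take its corestriction.

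Let $X_2$ be the twist of $B$ by $\xi$. Multiplication by $r$ descends to a map $\mu\colon X_2\to B$, of the form $\mu(x)=rx-D_2$ for a class $D_2$ of degree $r$. At $v$ the twist is unramified, so $X_2$ has a $k_v$-point $x_2$ by the theorems of Lang and Hensel. Seen as a point of $B$ over the maximal unramified extension, $x_2$ satisfies $\Fr(x_2)-x_2=\pm\tau$. Its reduction therefore lies in $\pm z+B_0(\F_v)$, and that of $\mu(x_2)$ lies in $\pm x_0+rB_0(\F_v)$. Hence $\frac nr\mu(x_2)$ has order $r$ in $B(k_v)/H$.

Let $X=X_1+X_2$ be the sum of torsors, and let $D\in\bPic^n_X(k)$ be the sum of $D_1$ and $\frac nrD_2$. Addition of $x_2$ is an isomorphism $Y\to X_{k_v}$ which takes the line bundle $D_1$ to $D+\frac nr\mu(x_2)$. By Lemma \ref{std}(1), $\theta_v(D)$ has order $r$. This proves (1).

The map $X\to\bPic^r_X\cong rX_1$ given by $x\mapsto rx$ has degree $r^2$. So $\ind(X)\mid nr$, and clearly $\per(X)\mid n$. Since $\per(Y)=n$, every class on $X_{k_1}$ has the form $jD+e$ with $e\in B(k_1)$. By Lemma \ref{aux}(3) we have $e\in H$, so
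\begin{equation}\label{obs}
\theta_v(jD+e)=j\theta_v(D).
\end{equation}
Thus the class can be a line bundle only if $r\mid j$. This proves (2).
\end{proof}

\section{Period and index}\label{sec:main}

We keep the notation of section \ref{sec:one}, and put $r=I/P$. Say that a curve $C/k$ of genus $g$ is a \emph{solution} if
$$\per(C)\mid P,\qquad\ind(C)\mid I,\qquad P\mid\per(C_{k_1}),\qquad I\mid\ind(C_{k_1}).$$
If $g=1$, then $r\mid P$, and Proposition \ref{one} gives a solution. If $I=1$, any curve of genus $g$ with a rational point is one. So assume that $g\geq2$ and $I>1$. As in \cite{Cl07,Sh15}, the solution will be a double cover. The choice of cover depends on the powers of $2$ in $P$ and $r$.

\subsection{Odd period}

\begin{proposition}\label{case1} If $I$ is odd, there is a solution.
\end{proposition}
\begin{proof}
Here $r\mid P$ and $I\mid g-1$. Take $X$ of period $P$ and index $I$ from Proposition \ref{one}. Let $L$ and $Z$ be line bundles on $X$ of degrees $g-1$ and $I$. The bundles $L$, $Z$ and $2L-Z$ have degree at least $3$, so they have sections $u,h_1,h_2$ with geometrically reduced and pairwise disjoint divisors. By Lemma \ref{smooth}, the cover $C\colon y^2-uy=\lambda h_1h_2$ is smooth for some $\lambda\in k^\times$.

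The equations $y=h_1=0$ define a divisor of degree $I$ on $C$. So $\ind(C)\mid I$, and $\per(C)$ divides $\gcd(2P,I)=P$. The lower bounds come from $X_{k_1}$, by Lemma \ref{basic}.
\end{proof}

\begin{proposition}\label{case2} If $P$ is odd and $I$ is even, there is a solution.
\end{proposition}
\begin{proof}
Admissibility says that $I/2$ is odd, that it divides $P^2$ and $g-1$, and that $g$ is even. If $g>2$, take $X$ of period $P$ and index $I/2$ from Proposition \ref{one}, with a line bundle $L$ of degree $g-1$. If $g=2$, then $(P,I)=(1,2)$, and we take $X=\mathbb P^1$ and $L=\cO(3)$.

Choose an auxiliary place $w$ with $X(k_w)\neq\emptyset$, and a separable quadratic extension $k'/k$ in which $w$ is inert. Let $\nu=0$, and let $\iota$ be multiplication by an element of $k$ of valuation one at $w$. This norm datum is odd at $w$. By Proposition \ref{exist}(2) and weak approximation, there is a smooth norm cover $C$ over $k$ which is Eisenstein at $w$.

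By Lemma \ref{norm}(2) with $\cN=0$, the curve $C$ has a class of odd degree. Since $\per(C)\mid2P$, we get $\per(C)\mid P$. Also $\ind(C)\mid2\ind(X)=I$. For the lower bounds, $X_{k_1}$ gives $P\mid\per(C_{k_1})$ and $I/2\mid\ind(C_{k_1})$. Finally $\ind(C_{k_1})$ is even, because $\ind(C_{k_w})=2$ by Proposition \ref{eis}.
\end{proof}

\subsection{Even period}
Now suppose that $P$ is even, so that $r\mid P$. Put $n=P/2$, and let $2^b$ be the largest power of $2$ dividing $P$.

\begin{proposition}\label{case3} If $r\mid n$, there is a solution.
\end{proposition}
\begin{proof}
Let $v$ be auxiliary. Take an $E$-torsor $X$ and a class $D$ from Proposition \ref{one}, with period $n$ and index $nr=I/2$. Since $I/2\mid g-1$, there is a line bundle $L$ of degree $g-1$ on $X$. Every smooth double cover $C$ attached to $L$ has genus $g$, period dividing $P$ and index dividing $I$. By Proposition \ref{exist}(1) and weak approximation, we can choose $C$ to be Eisenstein at $v$. In one case we will impose a condition at a second place as well.

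\emph{The index.} Let $z$ be a line bundle on $C_{k_1}$. By Proposition \ref{eis},
$$\Nm z=2z'+e_0,\qquad z'\in\Pic(X_{k_v}),\quad e_0\in U.$$
Write $z'=jD+e'$ with $e'\in E(k_v)$. Then $\Nm z=2jD+e$ with $e\in E(k_1)$, and $2e'=e-e_0$. By \eqref{half} and Lemma \ref{std}(1), we have $\theta_v(e')=0$. As $z'$ is a line bundle, $j\theta_v(D)=0$. So $r\mid j$, and $I$ divides $\deg z=2jn$.

\emph{The period.} We know that $n\mid\per(C_{k_1})$. Suppose that a class $x$ on $C_{k_1}$ has degree not divisible by $2^b$. Since $\ind(C_{k_v})=P$, Lemma \ref{parity} shows that $2^b$ divides the order of $\theta_v(x)$, and that $2^b\nmid g-1$. As $Pr\mid2g-2$, the number $r$ is odd. By \eqref{obs}, the element $2\theta_v(x)=\theta_v(\Nm x)$ has odd order. Therefore $b=1$, the genus $g$ is even, and $x$ has odd degree.

It remains to exclude classes of odd degree when $n$ is odd and $g$ is even. Choose an auxiliary place $w\neq v$ with $X(k_w)\neq\emptyset$, and put
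$$G=\Pic(X_{k_w})/(2\Pic(X_{k_w})+U).$$
By Lemma \ref{aux}(3), all classes of odd degree on $X_{k_1}$ have the same image in $G$, namely that of $L$.

Let $F'/k_w$ be the unramified quadratic extension, with residue field $\F'$. The group $E_0(\F_w)$ has even order, so it has an element $\sigma\notin2E_0(\F_w)$. The trace $E_0(\F')\to E_0(\F_w)$ is onto, and its fibers have more than $16$ elements because $\F_w$ is large. So we can choose $\cN\in E(F')$ whose reduction $\cN_0$ has trace $\sigma$ and satisfies $4\cN_0\neq2\sigma$. Then $\cN+\bar\cN$ is nonzero in $G$. The line bundle $\nu=\bar\cN-\cN$ has trivial norm, and $2\nu$ has nonzero reduction. Choose $\iota$ so that $(\nu,\iota)$ is odd. Proposition \ref{exist}(2) and Lemma \ref{norm}(2) give a smooth Eisenstein cover over $k_w$ with a class $\cM$ of odd degree such that
$$\Nm\cM\neq L\quad\text{in }G.$$
Every nearby pair of coefficients gives a cover with the same properties. Indeed, the relative Picard scheme is smooth over the space of smooth covers, so $\cM$ deforms, and its norm varies continuously. By weak approximation we may assume that $C_{k_w}$ is such a cover.

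Now $\ind(C_{k_w})=2$. So $\theta_w$ takes values in a group of order $2$, and it is nonzero on each class of odd degree. If $x$ is a class of odd degree on $C_{k_1}$, then $x-\cM$ is therefore a line bundle over $k_w$. Proposition \ref{eis} gives $\Nm x=\Nm\cM$ in $G$. But $\Nm x=L$ in $G$, a contradiction.
\end{proof}

In the last case no genus one curve of period $P/2$ has index $I/2$, since $I/2$ may exceed what admissibility allows at the prime $2$; we do not use this observation. We let the base have a class of degree $P$, and we use a norm cover to keep the period from doubling.

\begin{proposition}\label{case4} If $r\nmid n$, there is a solution.
\end{proposition}
\begin{proof}
Here $2^b\mid r$. In particular $r$ is even, so $P\mid g-1$.

\emph{The base.} Let $v$ be auxiliary. The subgroup $\psi(E(k_v))\subset E'(k_v)$ has index $2$ and contains $U$. Choose a subgroup $H'$ of it, containing $U$, with $E'(k_v)/H'$ cyclic of order $P$. Proposition \ref{one} gives an $E'$-torsor $X'$ of period $P$ and index $I$, standard at $v$ and attached to $H'$. It has a class $D'$ of degree $P$ such that $\theta_v(D')$ has order $r$.

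Let $X=X'/\ker\phi$. This is an $E$-torsor. The quotient map, still denoted by $\phi$, has degree $2$, and $\phi^*=\psi$ on $\bPic^0$. The class $Q$ is a line bundle on $X$, because $\theta(Q)=\theta(\phi^*Q)=0$. Put $D=\Nm D'$, a class of degree $P$. By Lemma \ref{basic}, we have $\theta(nD)=P\theta(D')=0$. So $\ind(X)$ divides $P^2/2$, and it also divides $\ind(X')=I$. Since $2^b\mid r\mid P$, we have $\gcd(P^2/2,I)=I/2$. Hence
$$\ind(X)\mid I/2\mid g-1,$$
and we can choose a line bundle $L$ of degree $g-1$ on $X$.

\emph{The base at $v$.} Let $\gamma'\colon A\to E'$ be the isogeny attached to $H'$, with kernel $\langle T\rangle$, and let $t'^P=\varpi$ be the model of $X'_{k_v}$. By the choice of $H'$, we have $\gamma'=\psi\circ\gamma$, where $\gamma\colon A\to E$ has kernel $\langle2T\rangle$ and $\gamma(T)=Q$. Dually, $\ker\phi$ is the subgroup $\mu_2$ of $\mu_P$. So $X_{k_v}$ has the model $t^n=\varpi$ with $t=t'^2$, and it is a standard torsor of order $n$. On this model $\cX$, the line bundle $Q$ extends to $p^*T$, and
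\begin{equation}\label{square}
(p^*T)^{\otimes2}\cong\cO(X_0).
\end{equation}

\emph{The quadratic extension.} The fiber of $\phi^*\colon\bPic^n_X\to\bPic^P_{X'}$ over $D'$ is a torsor under $\langle Q\rangle$. It is unramified at $v$, because $\bPic^n_X(k_v)\neq\emptyset$ and $\psi$ is \'etale at $v$. It has no $k_v$-point, since otherwise $\theta_v(D')$ would be killed by $\ind(X_{k_v})=n$, whereas $r\nmid n$. So this fiber is the spectrum of a separable quadratic extension $k'/k$ in which $v$ is inert. We obtain $\cN\in\bPic^n_X(k')$ with
$$\phi^*\cN=D',\qquad\bar\cN-\cN=Q.$$
It follows that $D=2\cN$ and $\phi^*D=2D'$.

\emph{The cover.} We choose a norm datum for $k'/k$ which is odd at $v$.

If $(g-1)/P$ is even, take $\nu=Q$, and let $\iota$ be a trivialization of $2Q$ on $X$. By \eqref{square}, the integer $j$ attached to $p^*T$ is congruent to $-1$ modulo $n$. So the datum is odd if $n$ is even. If $n$ is odd, we can make it odd by scaling $\iota$ by an element of $k^\times$. By Lemma \ref{norm}(2), every smooth norm cover has a class of degree $g-1+P$.

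If $(g-1)/P$ is odd, then $4\nmid r$, because $r$ divides $2(g-1)/P$. So $b=1$ and $n$ is odd. Take $\nu=0$, and let $\iota$ be multiplication by an element of $k$ of valuation one at $v$. This datum is odd. Every smooth norm cover has a class of degree $g-1$, by Lemma \ref{norm}(2) applied to the zero class.

Since $\deg L\geq2n$, Proposition \ref{exist}(2) and weak approximation give a smooth norm cover $C$ over $k$ which is Eisenstein at $v$. In both cases $C$ has a class whose degree is an odd multiple of $P$. The pullback of $D$ has degree $2P$, so $\per(C)\mid P$. Also $\ind(C)\mid2\ind(X)\mid I$.

\emph{The lower bounds.} We have $n\mid\per(C_{k_v})$ and $\ind(C_{k_v})=P$. Since $P\mid g-1$, Lemma \ref{parity} shows that $2^b\mid\per(C_{k_v})$. Hence $P\mid\per(C_{k_1})$.

Let $z$ be a line bundle on $C_{k_1}$. By Proposition \ref{eis}, we have $\Nm z=2z'+e_0$ with $z'\in\Pic(X_{k_v})$ and $e_0\in U$. Let $\deg z'=mn$. Then
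$$\Nm z=mD+e,\qquad\phi^*z'=mD'+e',$$
with $e\in E(k_1)$ and $e'\in E'(k_v)$. Pulling back $\Nm z$ to $X'$ gives $2e'=\psi(e)-\psi(e_0)$. By \eqref{half} we have $e'\in H'$, so $\theta_v(e')=0$. As $\phi^*z'$ is a line bundle, $m\theta_v(D')=0$. Thus $r\mid m$, and $I$ divides $\deg z=mP$.
\end{proof}

\subsection{Finitely generated fields}

\begin{theorem}\label{main}
Let $k$ be a global field, and let $K/k$ be a finitely generated separable extension. For every admissible triple $(g,P,I)$ with $g\geq1$, there is a curve $C/k$ of genus $g$ such that both $C$ and $C_K$ have period $P$ and index $I$.
\end{theorem}
\begin{proof}
Write $K$ as the function field of a smooth integral $k$-scheme $V$ of finite type. Choose a closed point of $V$ whose residue field $k_1$ is separable over $k$. By Propositions \ref{one}, \ref{case1}, \ref{case2}, \ref{case3} and \ref{case4}, there is a solution $C$ for $k_1/k$.

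The scheme $\bPic^d_C$ is proper. If it has a $K$-point, it has a $k_1$-point by the Lang--Nishimura lemma. A line bundle on $C_K$ extends to the regular scheme $C\times V$, and then restricts to a line bundle of the same degree on $C_{k_1}$. Hence
$$P\mid\per(C_{k_1})\mid\per(C_K)\mid\per(C)\mid P,\qquad I\mid\ind(C_{k_1})\mid\ind(C_K)\mid\ind(C)\mid I.\qedhere$$
\end{proof}

An infinite finitely generated field is separable over $\Q$, or over $\F_\ell(t)$ for a member $t$ of a separating transcendence basis. So Theorem \ref{main} and Lichtenbaum's theorem prove the classification stated in the introduction. Clark's conjecture follows:

\begin{corollary}
Let $K$ be an infinite finitely generated field. For every $g\geq0$ and every positive divisor $I$ of $2g-2$, there is a curve over $K$ of genus $g$ and index $I$.
\end{corollary}
\begin{proof}
For $g\geq1$, the triple $(g,I,I)$ is admissible. The case $g=0$ is \cite[Remark 1.1]{Cl07}.
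\end{proof}

\section{Examples}\label{sec:ex}

The following examples are over $\Q$.

\begin{example}
For each $g\geq2$, there is a curve of genus $g$ with $P=I=2g-2$. It comes from Proposition \ref{case3} with $r=1$. On this curve, no rational point of the Picard scheme has positive degree smaller than that of the canonical class.
\end{example}

\begin{example}
In genus $3$, the admissible pairs $(P,I)$ are $(1,1)$, $(2,2)$, $(2,4)$ and $(4,4)$. The last two have $4\mid I$. The pair $(4,4)$ comes from Proposition \ref{case3}. The pair $(2,4)$ comes from Proposition \ref{case4}, with $\nu=0$.
\end{example}

\begin{example}
Let $P\geq4$ be even and let $g=P^2/2+1$. Proposition \ref{case4} gives a curve of period $P$ and index $P^2=2g-2$. The smallest case is $(9,4,16)$. By \cite[Theorem 7]{Lic}, the index over every completion of $\Q$ divides $2P$. So the index of this curve is strictly larger than the least common multiple of its local indices.
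\end{example}

\section{Further discussion}\label{sec5}\label{sec:further}

\subsection{Local points}
When $I>1$, our curves have no points over some completion. A curve with points over every completion has $P=I$, and $\bPic^1_C$ is then an element of order $I$ in the Tate--Shafarevich group of its Jacobian. Our method does not produce such curves.

\begin{question}
Let $g\geq1$ and $I\mid2g-2$. Is there a curve over $\Q$ of genus $g$ and index $I$ with points over every completion?
\end{question}

\subsection{Simple Jacobians}
The lower bounds on the index use a map to a genus one curve, whose Mordell--Weil group is controlled by Lemma \ref{aux}.

\begin{question}
Is every admissible triple realized over $\Q$ by a curve with geometrically simple Jacobian?
\end{question}

\end{document}
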